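\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Monotonicity of the whole $f$-vector of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(K_n)$ count the $k$-faces of the convex hull of $n$ independent uniform points in a convex body $K\subset\R^d$.

We prove, for every $d\ge2$ and every $0\le k\le d-1$, that $E[f_k(K_n)]$ is strictly increasing for large $n$ whenever $K$ has positive affine surface area or is subanalytic. This covers all $C^2$ bodies, all polytopes and all semialgebraic bodies, and we obtain the asymptotics of the increments. If the affine isoperimetric ratio of $K$ is close to its maximum, monotonicity holds for all $n\ge d+1$. In contrast, there are log-concave distributions for which every expected face number drops by arbitrarily large factors.
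\end{abstract}

\section{Introduction}

Does a random polytope gain faces, on average, when it receives one more point? The new point creates some faces and destroys all those that it sees, so the answer cannot be read off a single sample. Nor is it given by the growth rate of the number of faces, because one point changes that number by much less than the error terms of the known estimates.

\paragraph{Face numbers of random polytopes.}
Throughout, $d\ge2$, $0\le k\le d-1$, and $K\subset\R^d$ is a convex body of volume one. We write $K_n$ for the convex hull of $n$ independent uniform points in $K$, and $f_k(K_n)$ for its number of $k$-dimensional faces. We put $\alpha=\frac{d-1}{d+1}$. Reitzner~\cite{R} proved that
\begin{equation}\label{eq:poly}
E[f_k(K_n)]\sim c_{k,K}\log^{d-1}n,\qquad c_{k,K}>0,
\end{equation}
when $K$ is a polytope; the case $k=0$ is due to B\'ar\'any and Buchta~\cite{BB}. He also proved that
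\begin{equation}\label{eq:smooth}
E[f_k(K_n)]\sim c_{d,k}\,\Omega(K)\,n^{\alpha}
\end{equation}
when $K$ is of class $C^2_+$, that is, $C^2$ with positive curvature. Here $\Omega(K)$ is the \emph{affine surface area}, the integral over $\partial K$ of the Gauss curvature raised to the power $1/(d+1)$. It makes sense for every convex body, and for $k=0$ Sch\"utt~\cite{Schutt} found the limit in~\eqref{eq:smooth} without any smoothness assumption. Products of balls exhibit intermediate growth rates~\cite{BGT}.

\paragraph{The monotonicity problem.}
The question, discussed for vertices by Vu~\cite[Section~8]{Vu}, is whether
\begin{equation}\label{eq:mono}
E[f_k(K_{n+1})]>E[f_k(K_n)]
\end{equation}
for all $K$, all $k$ and all $n\ge d+1$. Devillers, Glisse, Goaoc, Moroz and Reitzner~\cite{DGGMR} answered it in the plane. In higher dimension they obtained~\eqref{eq:mono} for $k\in\{d-2,d-1\}$, for $K$ of class $C^2_+$, and for large $n$. Their argument needs the number of facets to grow like a positive power of $n$, so it leaves out polytopes.

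Aiger~\cite{A} recently settled the case $d=3$, and Pafis and Tziotziou~\cite{PT} settled the case $k=0$ in every dimension. For the ball, \eqref{eq:mono} was proved for facets by Beermann and Reitzner~\cite{BR} and for all $k$ by Kabluchko, Th\"ale and Zaporozhets~\cite{KTZ}. Similar results hold for Gaussian and beta-type distributions~\cite{BR,Bonnet,KT,KTZ}. For unrestricted distributions, B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote~\cite{BFGHR} showed that monotonicity can fail.

For $d\ge4$ and $k\ge1$, the only cases of~\eqref{eq:mono} that we know of are therefore ellipsoids, the result of~\cite{DGGMR} on $C^2_+$ bodies, and what the Dehn--Sommerville relations add to it.

\paragraph{Results.}
Our main theorem removes the restriction on $k$ and covers both smooth bodies and polytopes.

\begin{theorem}\label{th:main}
Suppose that $\Omega(K)>0$, or that $K$ is subanalytic. Then there is an integer $n_K$ such that~\eqref{eq:mono} holds for all $n\ge n_K$ and all $0\le k\le d-1$.
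\end{theorem}

The first condition holds as soon as some open piece of $\partial K$ is $C^2$ with positive curvature, however irregular the rest of the boundary is. In particular it holds for every $C^2$ body. The second holds for all semialgebraic bodies, such as polytopes, cylinders and cones over balls, products of balls and spectrahedra. Theorems~\ref{th:affine} and~\ref{th:tame} below give the asymptotics of the increments. They also extend~\eqref{eq:smooth} to all convex bodies, and refine~\eqref{eq:poly} to a polynomial in $\log n$ with error $O(n^{-\varepsilon})$.

Among bodies of volume one, $\Omega$ is maximized by the ball $B$. Near this maximum no threshold on $n$ is needed, and still no smoothness.

\begin{theorem}\label{th:alln}
There is $\varepsilon_d>0$ such that, if $\Omega(K)\ge(1-\varepsilon_d)\Omega(B)$, then~\eqref{eq:mono} holds for all $n\ge d+1$ and all $0\le k\le d-1$.
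\end{theorem}

The positive results for uniform and Gaussian samples suggest log-concavity as a common cause. This is false in every dimension, even up to constant factors.

\begin{theorem}\label{th:counter}
For every $d\ge2$ there are a log-concave probability density on a $d$-simplex and integers $n_1<N_1<n_2<N_2<\cdots$ such that the convex hull $Z_n$ of $n$ independent points with this density satisfies
\[
\lim_{j\to\infty}\frac{E[f_k(Z_{N_j})]}{E[f_k(Z_{n_j})]}=0\qquad\text{for all }0\le k\le d-1 .
\]
\end{theorem}

We do not prove~\eqref{eq:mono} for all $K$ and all $n$; for $d\ge4$ and $k\ge1$ that question remains open. By Theorem~\ref{th:main}, a body for which it fails infinitely often has zero affine surface area and is not subanalytic.

Section~\ref{sec:facets} expresses each increment through one distribution function, which we then study near zero in Sections~\ref{sec:affine} and~\ref{sec:tame}. Section~\ref{sec:counter} contains the counterexample. The letters $c$ and $C$ denote positive constants that may change from line to line.

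\section{Counting faces through facets}\label{sec:facets}

\paragraph{Assumption on the distribution.}
In this section $\mu$ is any probability measure on $\R^d$ that vanishes on hyperplanes. We place the origin in the interior of the convex hull of its support. For $n\ge d+1$, let $Z_n$ be the convex hull of $n$ independent points with law $\mu$, and put
\[
F_k(n)=E[f_k(Z_n)],\qquad D_k(n)=F_k(n+1)-F_k(n).
\]

Fix a vector $\xi\ne0$. Given a basis $x=(x_1,\dots,x_d)$ of $\R^d$, write $\xi=\sum a_ix_i$ and set
\[
w_k(x)=\binom{\#\{i:a_i>0\}}{d-1-k}.
\]
The next lemma is the classical count behind the $h$-vector, see~\cite[Chapter~8]{Z}. What matters here is that the weight of a facet is nonnegative and depends only on its own vertices.

\begin{lemma}\label{lem:count}
Let $P$ be a simplicial $d$-polytope with the origin in its interior, such that $\xi$ is not in the linear span of any $d-1$ vertices. Then $f_k(P)=\sum_x w_k(x)$, where $x$ runs over the vertex sets of the facets.
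\end{lemma}

\begin{proof}
Let $z$ be the barycenter of a $k$-face $\Phi$. The cones over the facets tile $\R^d$, and they contain $z$ only for the facets that contain $\Phi$. For such a facet, $z+\varepsilon\xi$ lies in the cone for small $\varepsilon>0$ if and only if $a_i>0$ for all $x_i\notin\Phi$, and it then lies in the interior of the cone. So exactly one facet containing $\Phi$ has this property, and we assign $\Phi$ to it. The faces assigned to a given facet are obtained by deleting $d-1-k$ of its vertices with $a_i>0$.
\end{proof}

Let $s(x)$ be the measure of the halfspace that is bounded by the affine hull of $x$ and misses the origin. Define
\[
G_k(t)=\int_{\{s(x)\le t\}}w_k(x)\,d\mu^{d}(x),\qquad 0\le t\le1 .
\]

\begin{lemma}\label{lem:int}
We have
\begin{align}
F_k(n)&=\binom nd(n-d)\int_0^1(1-t)^{n-d-1}G_k(t)\,dt+O(e^{-cn}),\label{eq:F}\\
D_k(n)&=\binom nd\int_0^1(1-t)^{n-d-1}\bigl(d+1-(n+1)t\bigr)G_k(t)\,dt+O(e^{-cn}).\label{eq:D}
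\end{align}
The error terms are uniform over the uniform distributions on bodies of volume one that contain a fixed ball around the origin.
\end{lemma}

\begin{proof}
There are finitely many small balls of positive measure such that every convex set meeting all of them has the origin in its interior. Hence the origin is interior to $Z_n$ with probability $1-O(e^{-cn})$, with the stated uniformity. On this event Lemma~\ref{lem:count} applies almost surely, and $d$ sample points span a facet exactly when the halfspace defining $s$ contains no other sample point. Off this event, both $f_k(Z_n)$ and the total weight of all $d$-subsets are $O(n^d)$. Therefore
\begin{equation}\label{eq:b}
F_k(n)=\binom nd b_{n-d}+O(e^{-cn}),\qquad b_m=\int w_k(x)(1-s(x))^m\,d\mu^d(x).
\end{equation}
Writing $(1-s)^m=\int_s^1m(1-t)^{m-1}dt$ gives~\eqref{eq:F}. Subtracting two consecutive instances, and using $\binom{n+1}d(n+1-d)=\binom nd(n+1)$, gives~\eqref{eq:D}.
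\end{proof}

\begin{lemma}\label{lem:abel}
Suppose that $G_k(t)=(\lambda+o(1))\,t^{d-a}\log^b(1/t)$ as $t\to0$, where $\lambda\ge0$, $a\le d$ and $b\ge0$. Then, with $\lambda'=\lambda\,\Gamma(d-a+1)/d!$,
\[
F_k(n)=(\lambda'+o(1))\,n^a\log^bn,\qquad D_k(n)=(a\lambda'+o(1))\,n^{a-1}\log^bn .
\]
\end{lemma}

\begin{proof}
Substitute $t=\tau/n$ in~\eqref{eq:F} and~\eqref{eq:D}. For large $n$ and $0<\tau<n$,
\[
(1-\tau/n)^{n-d-1}\le e^{-\tau/2},\qquad
\frac{G_k(\tau/n)}{n^{a-d}\log^bn}\le C\tau^{d-a}(2+|\log\tau|)^b .
\]
Dominated convergence applies, and $\int_0^\infty e^{-\tau}(d+1-\tau)\tau^{d-a}d\tau=a\,\Gamma(d-a+1)$.
\end{proof}

For the measures considered here, formula~\eqref{eq:b} also extends the facet criterion of~\cite{DGGMR} to faces of every dimension.

\begin{theorem}\label{th:criterion}
If $F_k(n)\sim An^a\log^bn$ with $A,a>0$ and $b\in\R$, then $D_k(n)\sim aF_k(n)/n$. In particular $F_k$ is strictly increasing for large $n$.
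\end{theorem}

\begin{proof}
By~\eqref{eq:b}, $b_m\sim d!\,Am^{a-d}\log^bm$. By the Cauchy--Schwarz inequality, $\delta_m=\log(b_{m+1}/b_m)$ is nondecreasing. For $0<\varepsilon<1$ and $\ell=\lfloor\varepsilon m\rfloor$ we thus have
\[
\log(b_m/b_{m-\ell})\le\ell\,\delta_m\le\log(b_{m+\ell}/b_m).
\]
Letting $m\to\infty$ and then $\varepsilon\to0$ gives $m\delta_m\to a-d$. Since $\binom{n+1}d/\binom nd=1+d/n+O(n^{-2})$, it follows that $F_k(n+1)/F_k(n)=1+(a+o(1))/n$.
\end{proof}

\section{Bodies with positive affine surface area}\label{sec:affine}

In this section and the next, $\mu$ is uniform on $K$, so that $Z_n=K_n$.

Let $h$ be the support function of $K$. By Alexandrov's theorem, $h$ has a second-order Taylor expansion at almost every $u\in\Sph$. Its Hessian $Q_u$ is positive semidefinite and $Q_uu=0$. Let $\varphi_K(u)$ be the determinant of $Q_u$ on $u^\perp$, and let $S(K)$ be the surface area of $K$. We use the following standard facts, see~\cite{Hug,Lutwak} and~\cite[Section~10.5]{Sch}. First,
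\begin{equation}\label{eq:omega}
\Omega(K)=\int_{\Sph}\varphi_K(u)^{\frac d{d+1}}\,du,\qquad \int_{\Sph}\varphi_K(u)\,du\le S(K).
\end{equation}
Second, $\Omega$ is upper semicontinuous and invariant under volume-preserving affine maps, and ellipsoids are its only maximizers at fixed volume.

\begin{theorem}\label{th:affine}
There are constants $c_{d,k}>0$ such that every convex body $K$ of volume one satisfies
\[
\lim_{n\to\infty}n^{-\alpha}F_k(n)=c_{d,k}\Omega(K),\qquad
\lim_{n\to\infty}n^{1-\alpha}D_k(n)=\alpha\,c_{d,k}\Omega(K).
\]
\end{theorem}

For $0<t<1$, let $K\cap\{x\cdot u\ge p\}$ be the cap of volume $t$ in direction $u$. Denote by $L=L(u,t)$ its base $K\cap\{x\cdot u=p\}$, and by $A=A(u,t)$ the $(d-1)$-volume of $L$. If $t$ is smaller than half the volume of a ball in $K$ centered at the origin, then $p>0$. For such $t$, the Blaschke--Petkantschin formula~\cite[Theorem~7.2.7]{SW} and the relation $|dt|=A\,|dp|$ give
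\begin{equation}\label{eq:g}
G_k(t)=\int_0^tg_k(\tau)\,d\tau,\qquad g_k(t)=\int_{\Sph}A(u,t)^dM_k(u,t)\,du,
\end{equation}
where
\[
M_k(u,t)=\frac{(d-1)!}{A^{d+1}}\int_{L^d}w_k(x)\vol_{d-1}(\conv x)\,dx\ \le\ 2^d(d-1)! .
\]

To pass to the limit under the integral in~\eqref{eq:g} we need uniform integrability. It comes from Dupin's body of cap centroids, which is studied in~\cite{HSW} and is used for a different purpose in~\cite{A,PT}.

\begin{lemma}\label{lem:ui}
For $0<t<1$ we have $\int_{\Sph}\bigl(t^{-\alpha}A(u,t)\bigr)^{d+1}du\le C_d\,S(K)$.
\end{lemma}

\begin{proof}
Let $U\subset K$ be the closed convex hull of the centroids of the subsets of $K$ of volume $t$. The centroid $z(u)$ of the cap of volume $t$ in direction $u$ maximizes $x\cdot u$ over $U$. So it is a subgradient of the support function $h_U$ at $u$.

For a continuous function $\psi$, the integral of $\psi$ over $K\cap\{x\cdot u\ge p\}$ is $C^1$ in $(u,p)$ as long as the hyperplane meets the interior of $K$. When $|u|=1$, its derivative in direction $(v,q)$ is $\int_L\psi(x)(x\cdot v-q)\,dx$. Taking $\psi=1$ shows that the volume stays fixed when $q=\bar x\cdot v$, where $\bar x$ is the centroid of $L$. Taking $\psi(x)=x$ then shows that $z$ is $C^1$. Hence $h_U$ is $C^2$ away from the origin, with Hessian
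\[
\frac1t\int_L(x-\bar x)(x-\bar x)^{\mathsf T}dx
\]
at $u\in\Sph$. Among sets of volume $A$ in dimension $d-1$, ellipsoids minimize the determinant of the inertia matrix. Therefore $\varphi_U(u)\ge c_d\,t^{-(d-1)}A^{d+1}$. We conclude with $\int\varphi_U\le S(U)\le S(K)$.
\end{proof}

By H\"older's inequality it follows that
\begin{equation}\label{eq:dom}
g_k(t)\le Ct^{d\alpha}\ \text{ for small }t,\qquad G_k(t)\le Ct^{d-\alpha}\ \text{ for }0<t\le1;
\end{equation}
note that $d\alpha+1=d-\alpha$. These bounds are uniform over bodies lying between two fixed balls around the origin.

In the next lemma the body is allowed to vary, so that it also serves for Theorem~\ref{th:alln}.

\begin{lemma}\label{lem:limit}
Let $K^j\to K$ be convex bodies of volume one, with support functions $h_j$. Let $t_j\to0$ and $r_j=t_j^{1/(d+1)}$. Suppose that for almost every $u\in\Sph$,
\begin{equation}\label{eq:second}
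q_j(v):=\frac{h_j(u+r_jv)-h_j(u)-r_j\nabla h_j(u)\cdot v}{r_j^2}\longrightarrow q(v):=\tfrac12\,v\cdot Q_uv
\quad\text{for all }v\in u^\perp .
\end{equation}
Then $t_j^{-d\alpha}g_k^{K^j}(t_j)\to\lambda_{d,k}\,\Omega(K)$, where $\lambda_{d,k}>0$ depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
Fix such a $u$. The points $p_j=\nabla h_j(u)\in\partial K^j$ converge to $p=\nabla h(u)$, which is the only point of $K$ with outer normal $u$. Rescale $K^j$ to
\[
\Pi_j=\{(y,z)\in u^\perp\times\R:\ p_j+r_jy-r_j^2z\,u\in K^j\}.
\]
This set contains $(0,0)$ and lies in $\{z\ge0\}$, and
\[
q_j(v)=\max\{y\cdot v-z:(y,z)\in\Pi_j\}.
\]
The cap of volume $t_j$ becomes a cap $\Pi_j\cap\{z\le z_j\}$ of volume one. Its base $L_j$ has $(d-1)$-volume $A_j=t_j^{-\alpha}A(u,t_j)$. By~\eqref{eq:second}, for each $Z$ the sets $\Pi_j\cap\{z\le Z\}$ are uniformly bounded, and their points can accumulate only in
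\[
\Pi=\{(y,z):\ y\cdot v-z\le q(v)\text{ for all }v\in u^\perp\}.
\]

Suppose first that $\varphi_K(u)=0$. Then $\Pi$ lies in a hyperplane, so $\vol(\Pi_j\cap\{z\le Z\})\to0$ for every $Z$, and $z_j\to\infty$. The cap contains the cone over $L_j$ with apex $(0,0)$. Hence $A_jz_j\le d$, and $A_j\to0$.

Suppose now that $\varphi_K(u)>0$. Then $\Pi$ is the paraboloid $\{z\ge\frac12y\cdot Q_u^{-1}y\}$. If $(y,z)\in\Pi_j$ attains the maximum $q_j(v)$, then $y$ is a subgradient of $q_j$ at $v$. Since the convex functions $q_j$ converge to the smooth function $q$, these maximizers converge to $(Q_uv,q(v))$. Such points exhaust $\partial\Pi$, whose convex hull is $\Pi$. So every point of $\Pi$ is a limit of points of $\Pi_j$. Consequently $z_j$ converges to the height of the cap of $\Pi$ of volume one, and $L_j$ converges to the base of that cap, an ellipsoid. The cap of $\Pi$ of height $Z$ has volume proportional to $\varphi_K(u)^{1/2}Z^{(d+1)/2}$, and its base has volume proportional to $\varphi_K(u)^{1/2}Z^{(d-1)/2}$. Thus, in both cases,
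\begin{equation}\label{eq:Aj}
A_j\to c_d\,\varphi_K(u)^{1/(d+1)} .
\end{equation}

It remains to find the limit of $M_k$ when $\varphi_K(u)>0$. In this case $u$ is the only outer unit normal at $p$, since $h$ would be linear on the segment from $u$ to a second one. After discarding at most two directions $u$, we may therefore assume that $p\notin\R\xi$. Put $p_j'=p_j-r_j^2z_ju$ and write $\xi=\sigma_jp_j'+\xi_j$ with $\xi_j\in u^\perp$. As $p_j'\to p$ and $p\cdot u>0$, the numbers $\sigma_j$ are bounded and $\xi_j\to\xi_\infty\ne0$. For $x_i=p_j'+r_jy_i$, the equation $\xi=\sum a_ix_i$ reads
\[
\sum a_i'=r_j\sigma_j,\qquad\sum a_i'y_i=\xi_j,\qquad\text{where }a_i'=r_ja_i .
\]
For almost every $(y_1,\dots,y_d)$, the signs of the $a_i$ thus agree for large $j$ with those of the solution of
\begin{equation}\label{eq:signs}
\sum a_i'=0,\qquad\sum a_i'y_i=\xi_\infty .
\end{equation}
By bounded convergence, $M_k$ tends to the same normalized integral over the limiting ellipsoid, with the weight defined by~\eqref{eq:signs}. An affine map sends the ellipsoid to the unit ball and the vector $\xi_\infty$ to a positive multiple of a fixed vector. So this limit depends only on $d$ and $k$. It is positive, because $a_1',\dots,a_{d-1}'>0$ on a nonempty open set of configurations.

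By Lemma~\ref{lem:ui}, the functions $A_j^dM_k$ are bounded in $L^{(d+1)/d}(\Sph)$, hence uniformly integrable. The claim now follows from~\eqref{eq:omega}, \eqref{eq:g} and~\eqref{eq:Aj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
For the constant sequence $K^j=K$, condition~\eqref{eq:second} is Alexandrov's theorem. So $t^{-d\alpha}g_k(t)\to\lambda_{d,k}\Omega(K)$, and $t^{\alpha-d}G_k(t)\to\lambda_{d,k}\Omega(K)/(d-\alpha)$. Apply Lemma~\ref{lem:abel} with $a=\alpha$ and $b=0$.
\end{proof}

This proves Theorem~\ref{th:main} when $\Omega(K)>0$. For Theorem~\ref{th:alln}, we show that nearly maximal affine surface area forces~\eqref{eq:second} at every scale.

\begin{lemma}\label{lem:stable}
Let $B$ be centered at the origin. Suppose that $K^j\to B$ and $\Omega(K^j)\to\Omega(B)$, and let $r_j\to0$. Then, along a subsequence, \eqref{eq:second} holds with $K=B$ for almost every $u$.
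\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$, so that $h(x)=R|x|$. Let $P_j(u)$ be the Hessian of $h_j/R$ at $u$, restricted to $u^\perp$. Put $\phi_j=\det P_j$, $\tau_j=\tr P_j/(d-1)$ and $\theta=d/(d+1)$. We write $\langle\cdot\rangle$ for averages over $\Sph$.

By~\eqref{eq:omega} and the continuity of surface area, $\langle\phi_j^\theta\rangle\to1$ and $\limsup\langle\phi_j\rangle\le1$. The convex function $1-\theta+\theta\phi-\phi^\theta$ is nonnegative and vanishes only at $\phi=1$. Its average at $\phi_j$ tends to zero, so $\phi_j\to1$ in measure.

Let $W=\{\frac12<|x|<3\}$. The distributional Hessian $D^2h_j$ is a positive semidefinite matrix-valued measure, whose absolutely continuous part is given by the pointwise Hessian. Since $h_j\to h$ locally uniformly, the trace of $D^2h_j$ converges weakly to that of $D^2h$, and so does its mass on $W$. By homogeneity this says that
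\[
\langle\tau_j\rangle+c\,m_j\to1,
\]
where $m_j\ge0$ is the trace of the singular part on $W$. The inequality of arithmetic and geometric means gives $\tau_j\ge\phi_j^{1/(d-1)}$, so $\langle(1-\tau_j)_+\rangle\to0$. Hence $m_j\to0$ and $\tau_j\to1$ in $L^1$. By the equality case of the same inequality, $P_j$ tends to the identity in measure. It also does so in $L^1$, because $\|P_j\|\le(d-1)\tau_j$. Therefore, for $e_j=h_j-h$, the total variation $\|D^2e_j\|(W)$ tends to zero.

For fixed $v\in\R^d$ and large $j$, Taylor's formula and mollification give
\[
\int_{1<|x|<2}\frac{|e_j(x+r_jv)-e_j(x)-r_j\nabla e_j(x)\cdot v|}{r_j^2}\,dx\le\frac{|v|^2}2\,\|D^2e_j\|(W)\longrightarrow0 .
\]
Along a subsequence, the integrand tends to zero for almost every $x$ and all rational $v$. As $h$ is smooth on $W$, the limit~\eqref{eq:second} then holds with $x$ in place of $u$. It extends to all $v\in\R^d$ by convexity, and to $u=x/|x|$ by homogeneity.
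\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alln}]
Suppose not. Then there are an index $k$, bodies $K^j$ of volume one and integers $n_j\ge d+1$ such that $\Omega(K^j)\to\Omega(B)$ and $D_k^{K^j}(n_j)\le0$. After applying volume-preserving affine maps and passing to a subsequence, the $K^j$ converge to a convex body. By upper semicontinuity the limit maximizes $\Omega$, so we may assume that it is $B$.

For fixed $n$ we have $D_k^{K^j}(n)\to D_k^B(n)$, because the uniform distributions converge in total variation. By~\cite{KTZ}, $D_k^B(n)>0$ for all $n\ge d+1$. Hence $n_j\to\infty$.

Lemmas~\ref{lem:limit} and~\ref{lem:stable}, applied to arbitrary subsequences, show that $t_j^{-d\alpha}g_k^{K^j}(t_j)\to\lambda_{d,k}\Omega(B)$ for every sequence $t_j\to0$. By~\eqref{eq:dom} and dominated convergence, for every $\tau>0$,
\[
n_j^{d-\alpha}\,G_k^{K^j}(\tau/n_j)\to\frac{\lambda_{d,k}\Omega(B)}{d-\alpha}\,\tau^{d-\alpha}.
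\]
The bound~\eqref{eq:dom} and the error term in~\eqref{eq:D} are uniform in $j$. The computation in Lemma~\ref{lem:abel} therefore gives $n_j^{1-\alpha}D_k^{K^j}(n_j)\to\alpha\,c_{d,k}\Omega(B)>0$, a contradiction.
\end{proof}

\section{Polytopes and subanalytic bodies}\label{sec:tame}

We call a set or a function \emph{definable} if it is globally subanalytic. Semialgebraic sets and compact subanalytic sets are definable. We use three facts.
\begin{itemize}
\item[(i)] Definable sets form an o-minimal structure~\cite{vdD,vdDM}. In particular, a set described by a first-order formula in definable sets is definable, and an infinite definable set contains a compact arc.
\item[(ii)] Near $0^+$, a definable function of one variable $t$ is a convergent Puiseux series, that is, a convergent Laurent series in some root $t^{1/m}$ with finitely many negative exponents~\cite{vdD}.
\item[(iii)] If $Y\subset\R\times\R^m$ is definable and its fibers $Y_t$ have finite volume, then $t\mapsto\vol(Y_t)$ is a polynomial in finitely many positive definable functions and their logarithms. This is the theorem of Comte, Lion and Rolin~\cite{CLR}; see also~\cite{CM}.
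\end{itemize}
By (ii) and (iii), such a volume has, for small $t>0$, the form
\begin{equation}\label{eq:puiseux}
\sum_{i=0}^{I}S_i(t)\log^i(1/t),\qquad S_0,\dots,S_I\text{ convergent Puiseux series.}
\end{equation}

\begin{theorem}\label{th:tame}
Let $K$ be a subanalytic convex body and let $0\le k\le d-1$.
\begin{itemize}
\item[(a)] If $K$ is not a polytope, there are $\lambda>0$, a rational $a>0$ and an integer $b\ge0$ such that
\[
F_k(n)\sim\lambda n^a\log^bn,\qquad D_k(n)\sim a\lambda n^{a-1}\log^bn .
\]
\item[(b)] If $K$ is a polytope, there are $\varepsilon>0$ and a polynomial $P$ of degree $d-1$, with positive leading coefficient, such that
\[
F_k(n)=P(\log n)+O(n^{-\varepsilon}),\qquad D_k(n)=\frac{P'(\log n)}n+O(n^{-1-\varepsilon}).
\]
\end{itemize}
\end{theorem}

The next lemma separates the two cases.

\begin{lemma}\label{lem:approx}
Let $K$ be a subanalytic convex body that is not a polytope. There are $c,\kappa>0$ such that, for small $\delta$, every polytope within Hausdorff distance $\delta$ of $K$ has at least $c\delta^{-\kappa}$ vertices.
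\end{lemma}

\begin{proof}
Shrinking the polytope towards an interior point of $K$, we may assume that it lies in $K$; this changes $\delta$ by a constant factor. The extreme points of $K$ form an infinite definable set, which contains a compact arc $J$. For small $r>0$ let
\[
\omega(r)=\inf_{x\in J}\dist\bigl(x,\conv\{y\in K:|y-x|\ge r\}\bigr).
\]
This function is definable, by Carath\'eodory's theorem. It is also positive. Indeed, if $\omega(r)=0$, a limit point $x\in J$ of a minimizing sequence would lie in the compact set $\conv\{y\in K:|y-x|\ge r/2\}$, and would not be extreme. By (ii), $\omega(r)\ge r^m$ for some $m\ge1$ and all small $r$.

Take $r=(2\delta)^{1/m}$. Every $x\in J$ is within distance $r$ of a vertex, since otherwise its distance to the polytope would be at least $2\delta$. So there are at least $c/r$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
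The cap volume $s(x)$ may involve logarithms and need not be definable, so (iii) does not apply directly to $G_k$. We approximate it instead. For a basis $x\in K^d$, let $s_N(x)$ be the largest volume of the convex hull of $N$ points in the closed cap defining $s(x)$. The volume of the convex hull of $N$ points is a semialgebraic function: it is the largest total volume of a family of simplices spanned by these points with disjoint interiors. Hence $s_N$ is definable. Moreover, for large $N$,
\[
s_N\le s\le(1+\eta_N)s_N,
\]
where $\eta_N\to0$ depends only on $d$ and $N$. To see this, put the cap in John position and take a fine net in it.

Define $G_{k,N}$ like $G_k$, with $s_N$ in place of $s$. Then
\begin{equation}\label{eq:sandwich}
G_{k,N}\Bigl(\frac t{1+\eta_N}\Bigr)\le G_k(t)\le G_{k,N}(t).
\end{equation}
The weight $w_k$ is semialgebraic and takes finitely many values, so $G_{k,N}$ has the form~\eqref{eq:puiseux}. Also $G_k(t)>0$ for all $t>0$, since otherwise $F_k(n)$ would tend to zero by~\eqref{eq:F}. Taking the leading term of~\eqref{eq:puiseux}, we get
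\[
G_{k,N}(t)\sim\lambda_N\,t^{\gamma}\log^b(1/t)
\]
with $\lambda_N>0$, a rational $\gamma\ge0$ and an integer $b\ge0$. By~\eqref{eq:sandwich}, $G_k$ has the same order of magnitude, so $\gamma$ and $b$ do not depend on $N$. By~\eqref{eq:sandwich} again, the lower and upper limits of $G_k(t)/(t^\gamma\log^b(1/t))$ lie between $\lambda_N(1+\eta_N)^{-\gamma}$ and $\lambda_N$. Letting $N\to\infty$ shows that they are equal. Lemma~\ref{lem:abel} now gives, with $a=d-\gamma$ and some $\lambda>0$,
\begin{equation}\label{eq:first}
F_k(n)\sim\lambda n^a\log^bn,\qquad D_k(n)=(a\lambda+o(1))\,n^{a-1}\log^bn .
\end{equation}

(a) It remains to show that $a>0$. Let $\delta=n^{-1/(2d)}$. We can cover $K$ by $O(\delta^{-d})$ balls of radius $\delta/2$ centered in $K$, and each meets $K$ in volume at least $c\delta^d$. With probability $1-O(\sqrt n\,e^{-c\sqrt n})$ they all contain a sample point, and $K_n$ is then within distance $\delta$ of $K$. Since $K_n$ is simplicial, $f_k(K_n)\ge f_0(K_n)/(k+1)$. Lemma~\ref{lem:approx} therefore gives $F_k(n)\ge cn^{\kappa/(2d)}$.

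(b) Comparing~\eqref{eq:first} with~\eqref{eq:poly} gives $\gamma=d$ and $b=d-1$. Now $a=0$, and~\eqref{eq:first} does not determine the sign of $D_k(n)$. However, the caps of a polytope have a bounded number of vertices. So $s=s_N$ for large $N$, and $G_k$ itself has the form~\eqref{eq:puiseux}. Thus
\[
G_k(t)=t^dP_0(\log(1/t))+O(t^{d+\varepsilon})\qquad(0<t\le1),
\]
where $0<\varepsilon\le\frac12$ and $P_0$ is a polynomial of degree $d-1$ with positive leading coefficient. The remainder contributes $O(n^{-\varepsilon})$ to~\eqref{eq:F} and $O(n^{-1-\varepsilon})$ to~\eqref{eq:D}.

The main term is $P_0(\partial_z)\,t^{d-z}$ evaluated at $z=0$. For complex $|z|\le\frac12$, the beta integral gives
\[
\Psi_n(z):=\binom nd(n-d)\int_0^1(1-t)^{n-d-1}t^{d-z}\,dt=\frac{\Gamma(d+1-z)}{d!}\,\frac{\Gamma(n+1)}{\Gamma(n+1-z)} .
\]
In particular $\Psi_{n+1}(z)-\Psi_n(z)=z\Psi_n(z)/(n+1-z)$. Put $\psi(z)=\Gamma(d+1-z)/d!$. By Stirling's formula, uniformly for $|z|\le\frac12$,
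\[
\Psi_n(z)=\psi(z)n^z+O(n^{-1/2}),\qquad\Psi_{n+1}(z)-\Psi_n(z)=z\psi(z)n^{z-1}+O(n^{-3/2}).
\]
By Cauchy's estimates we may apply $P_0(\partial_z)$ at $z=0$ to both relations. This gives the two formulas in (b), with
\[
P(X)=P_0(\partial_z)\bigl(\psi(z)e^{zX}\bigr)\big|_{z=0}.
\]
Since $\psi(0)=1$, the polynomials $P$ and $P_0$ have the same leading term.
\end{proof}

In both cases $D_k(n)>0$ for large $n$. This completes the proof of Theorem~\ref{th:main}.

\section{A log-concave counterexample}\label{sec:counter}

We use a density that is very small and roughly constant near the boundary of a simplex, and has curved level sets inside. The convex hull of the sample first follows a curved level set, which takes many faces. When the sample reaches the boundary, the hull resembles a uniform random polytope in the simplex, which has few faces. We repeat this at infinitely many scales.

Let $\Sigma$ be a simplex of volume one centered at the origin, with barycentric coordinates $\beta_0,\dots,\beta_d$. The function
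\[
\chi=(d+1)(\beta_0\cdots\beta_d)^{1/(d+1)}
\]
is concave on $\Sigma$, vanishes on $\partial\Sigma$, and has maximum $\chi(0)=1$.

\begin{lemma}\label{lem:simplex}
The following hold, with constants depending only on $d$.
\begin{itemize}
\item[(a)] A closed halfspace containing $x\in\Sigma$ meets $\Sigma$ in volume at least $c\chi(x)^{d+1}$.
\item[(b)] $\vol\{\chi\le\delta\}\le C\delta$.
\item[(c)] For $0<a<1$, the set $Y_a=\{\chi\ge a\}$ is a semialgebraic convex body and is not a polytope. For $a,a'\in(0,\frac12]$, the Hausdorff distance between $Y_a$ and $Y_{a'}$ is at most $C|a-a'|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), say that $\beta_0(x)$ is the largest coordinate of $x$. The parallelotope defined by $|\beta_i(y)-\beta_i(x)|\le\beta_i(x)/d$, $1\le i\le d$, lies in $\Sigma$ and is centered at $x$. Its volume is at least $c\chi(x)^{d+1}$, and the halfspace contains at least half of it. Part (b) follows from $\chi\ge\min_i\beta_i$. For (c), $\partial Y_a$ contains no segment because $\sum\log\beta_i$ is strictly concave. If $a<a'$, concavity of $\chi$ gives $\frac{1-a'}{1-a}Y_a\subset Y_{a'}\subset Y_a$.
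\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We shall choose large numbers $T_1,T_2,\dots$ in turn. Set $\ell_1=2$ and $\ell_{j+1}=T_j^{d+3}$, and require that $\ell_{j+1}\ge2\ell_j$. Let $\mu$ have density
\[
\rho=\frac1Z\exp\Bigl(-\sum_{j\ge1}T_j(1-\ell_j\chi)_+\Bigr)\quad\text{on }\Sigma .
\]
Each summand is convex, and at an interior point only finitely many are nonzero. So $\rho$ is log-concave. The normalizing constant satisfies $\vol(Y_{1/2})\le Z\le1$.

Fix $j$, and write $T=T_j$, $\ell=\ell_j$ and $\Lambda=\ell_{j+1}=T^{d+3}$. From now on, constants may depend on $d$ and $T_1,\dots,T_{j-1}$, but not on $T$ or on later choices. The earlier summands are bounded. The later ones are nonnegative and vanish where $\chi\ge1/\Lambda$. Hence
\begin{equation}\label{eq:rho}
\rho\le Ce^{-T(1-\ell\chi)_+}\ \text{ on }\Sigma,\qquad
\rho\ge ce^{-T(1-\ell\chi)_+}\ \text{ on }\{\chi\ge1/\Lambda\}.
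\end{equation}
Put $n=n_j=\lceil e^{T/2}\rceil$ and $N=N_j=\lceil\Lambda e^T\rceil$, and let $T$ be large.

\emph{Many faces with $n$ points.} Let $a=1/(2\ell)$ and $\delta=T^{-1/2}$. By~\eqref{eq:rho},
\[
n\rho\le Ce^{-\ell\sqrt T}\ \text{ outside }Y_{a-\delta},\qquad n\rho\ge ce^{\ell\sqrt T}\ \text{ on }Y_{a+\delta}.
\]
Cover $Y_{a+\delta}$ by $O(\delta^{-d})$ balls of radius $\delta$ centered in it. Each meets $Y_{a+\delta}$ in volume at least $c\delta^d$, because $Y_{1/2}\subset Y_{a+\delta}\subset\Sigma$. So, with probability tending to one as $T\to\infty$, all the sample points lie in $Y_{a-\delta}$ and every ball contains one of them. By Lemma~\ref{lem:simplex}(c), $Z_n$ is then within distance $C\delta$ of $Y_a$. Lemma~\ref{lem:approx}, applied to $Y_a$, gives a constant $\kappa>0$ such that
\begin{equation}\label{eq:many}
F_k(n)\ge\frac{F_0(n)}{k+1}\ge cT^{\kappa/2}.
\end{equation}

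\emph{Few faces with $N$ points.} For $x\in\Sigma^d$, let $v(x)\le\frac12$ be the smaller of the two volumes into which the affine hull of $x$ cuts $\Sigma$. By~\eqref{eq:rho} and Lemma~\ref{lem:simplex}(b), each side has $\mu$-measure at least $ce^{-T}(v(x)-C/\Lambda)$. The probability that $N-d$ further points all avoid one side is therefore at most $Ce^{-c\Lambda v(x)}$, and
\[
F_{d-1}(N)\le CN^d\int_{\Sigma^d}e^{-c\Lambda v(x)}\prod_{i=1}^d\rho(x_i)\,dx .
\]
The region $v(x)>T^{-d-1}$ contributes at most $CN^de^{-cT^2}$, which tends to zero because $\log N=O(T)$. In the remaining region, Lemma~\ref{lem:simplex}(a) gives $\chi(x_i)\le C/T$, so $\rho(x_i)\le Ce^{-T}$ by~\eqref{eq:rho}. Thus
\[
F_{d-1}(N)\le1+C\Lambda^d\int_{\Sigma^d}e^{-c\Lambda v(x)}\,dx .
\]
With this value of $c$, let $m=\lfloor c\Lambda/2\rfloor$. Since $e^{-2v}\le1-v$ for $0\le v\le\frac12$, the integrand is at most $(1-v(x))^m$. Now $\binom{m+d}d\int(1-v(x))^mdx$ is at most the expected number of facets of the convex hull of $m+d$ \emph{uniform} points in $\Sigma$. By~\eqref{eq:poly}, that number is $O(\log^{d-1}m)$. Hence
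\begin{equation}\label{eq:few}
F_k(N)\le2^dF_{d-1}(N)\le C\log^{d-1}T .
\end{equation}

By~\eqref{eq:many} and~\eqref{eq:few}, we can choose $T_j$ so large that $F_k(N_j)\le F_k(n_j)/j$ for every $k$, whatever the later choices are. We also take it large enough that $n_j>N_{j-1}$ when $j\ge2$. This proves the theorem.
\end{proof}

\end{document}
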